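\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The Khavinson--Shapiro conjecture]{The Khavinson--Shapiro conjecture for solids of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On which bounded domains does the Dirichlet problem with polynomial data always have a polynomial solution? Ellipsoids have this property, and Khavinson and Shapiro conjectured in 1992 that no other domain does. The conjecture was recently proved in the plane, but in higher dimensions it has been known only under restrictions on the equation of the boundary. We prove it for solids of revolution in every dimension $n\ge3$, and more generally for domains invariant under a rotation group with orbits of codimension two. No regularity of the boundary is assumed.
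\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\RR^n$ be a non-empty bounded open set. We call a real polynomial $f$ \emph{solvable} if there is a polynomial $H$ such that
\begin{equation}\label{eq:DP}
\Delta H=0,\qquad H=f\ \text{ on }\partial\Omega .
\end{equation}
By the maximum principle, $H$ is unique. If some non-harmonic $f$ is solvable, then $\partial\Omega$ lies in the algebraic hypersurface $\{H=f\}$. There are many such domains (see Section \ref{sec:ex}). The question is whether \emph{every} $f$ can be solvable.

\subsection{Ellipsoids}

Suppose that $\Omega=\{P>0\}$ is an ellipsoid, with $\deg P=2$. The map $q\mapsto\Delta(Pq)$ is injective and does not raise degrees, so it is onto. Hence every $f$ is solvable, with $\deg H\le\deg f$. Khavinson and Shapiro \cite{KS} conjectured that this property characterizes ellipsoids; see \cite{KLbook} for the history.

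In the plane, after partial results in \cite{CS,Lu}, the conjecture was proved by Shao and Zhan \cite{SZ} for domains bounded by finitely many disjoint Jordan curves. Their proof rests on the splitting of a harmonic polynomial into a polynomial in $z$ and a polynomial in $\bar z$.

For $n\ge3$, the main results known to us are the following. Render \cite{Re} proved the conjecture when the leading form of the polynomial defining $\partial\Omega$ has a non-constant non-negative factor. Lundberg and Render \cite{LR} proved it under the extra hypothesis that $\deg H-\deg f$ is bounded, and used this to treat further classes of defining polynomials. The obstacle in general is that a harmonic polynomial of high degree may agree on $\partial\Omega$ with a polynomial of much lower degree.

\subsection{Solids of revolution}

A \emph{solid of revolution} is a set invariant under the group $SO(n-1)$ of rotations about the $x_1$-axis. The largest orbits of this group have codimension two. The same is true of $SO(a)\times SO(b)$ acting on $\RR^a\times\RR^b$, and of the adjoint action of a compact Lie group of rank two.

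\begin{thm}\label{thm:main}
Let $n\ge3$, and let $G\subset SO(n)$ be a compact connected group whose largest orbits have dimension $n-2$. Let $\Omega\subset\RR^n$ be a non-empty, bounded, $G$-invariant open set. If every $G$-invariant polynomial is solvable, then $\Omega$ is an ellipsoid.
\end{thm}

In particular, the conjecture holds for all solids of revolution, and so for every domain in $\RR^3$ with infinitely many symmetries. For solids of revolution we also show that the hypothesis of Lundberg and Render is automatic, whether or not the data are symmetric.

\begin{thm}\label{thm:degree}
Let $\Omega\subset\RR^n$, $n\ge3$, be a non-empty bounded open solid of revolution. There is a constant $C=C(\Omega)$ such that $\deg H\le\deg f+C$ whenever the polynomials $f$ and $H$ satisfy \eqref{eq:DP}.
\end{thm}

\begin{rem}
We do not settle the conjecture for domains without symmetry. Nor do we treat the companion conjecture of \cite{KS}, in which polynomials are replaced by entire functions.
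\end{rem}

The method shares its use of axial symmetry with Karp and Lundberg's construction of the four-dimensional Neumann ovaloid \cite{KL}, which builds on \cite{Ka,EL}. They pass to the meridian plane, replace $\bar z$ by the Schwarz function, and identify a function on the complexified meridian from its poles. Applied to \eqref{eq:DP} in $\RR^4$, these steps lead to linear equations in which the degree of $H$ is a polynomial parameter. We show that this persists in every dimension, and then we specialize the parameter from large values to a small one.

Section \ref{sec:prelim} contains the reduction to two variables and the four-dimensional model. Theorem \ref{thm:main} is proved in Section \ref{sec:main}; its final dimension count is the idea of \cite{LR}. Theorem \ref{thm:degree} is proved in Section \ref{sec:degree}, and Section \ref{sec:ex} gives examples. The facts needed for groups other than $SO(n-1)$ are collected in the Appendix.

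\section{Preliminaries}\label{sec:prelim}

Put $r=|x|$ and $\rho=r^2$. We use the convention $\deg0=-\infty$. To the group $G$ we attach an integer $g\ge1$, a homogeneous polynomial $F$ of degree $g$, and numbers $\alpha_0,\beta_0\ge0$, which are equal if $g$ is odd. For solids of revolution these are
\[
g=1,\qquad F=x_1,\qquad \alpha_0=\beta_0=\tfrac{n-3}{2}.
\]
In general they are described in the Appendix. They have two properties, both classical for solids of revolution.
\begin{itemize}
\item[(a)] The orbits of $G$ are the level sets of $(\rho,F)$, and the range of $t=F/r^g$ is $[-1,1]$. The set $N=\{F^2=\rho^g\}$ is a finite union of submanifolds of codimension at least two. (For solids of revolution, $N$ is the axis.)
\item[(b)] The $G$-invariant harmonic polynomials form the space $\cZ^{\alpha_0,\beta_0}$ defined below.
\end{itemize}

By (a), $A=\RR[\rho,F]$ is a polynomial ring in two variables. It is graded by $\deg\rho=2$ and $\deg F=g$, and this is the ordinary degree on $\RR^n$. Since $\rho^aF^b=r^{2a+gb}t^b$, every element of $A$ is a polynomial in $(r,t)$. A homogeneous element of degree $d$ has the form
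\begin{equation}\label{eq:hom}
r^d\pi(t),\qquad \deg\pi\le d/g .
\end{equation}

Call a pair $(\alpha,\beta)$ \emph{admissible} if $\alpha,\beta\ge0$, with $\alpha=\beta$ when $g$ is odd. Let $p_j=P_j^{(\alpha,\beta)}$ be the Jacobi polynomials. We use the following facts from \cite[Ch.~III, IV]{Sz}. The polynomial $p_j$ has degree $j$, and its zeros are simple and lie in $(-1,1)$. It has the parity of $j$ if $\alpha=\beta$. For $\kappa=j$ it solves
\begin{equation}\label{eq:ODE}
(1-t^2)y''+\big(\beta-\alpha-(\alpha+\beta+2)t\big)y'+\kappa(\kappa+\alpha+\beta+1)y=0 .
\end{equation}
Finally, by \cite[(4.5.7)]{Sz}, the operators
\[
L_\kappa=(2\kappa+\alpha+\beta)(1-t^2)\frac{d}{dt}+\kappa\big((2\kappa+\alpha+\beta)t+\beta-\alpha\big)
\]
lower the index:
\begin{equation}\label{eq:lower}
L_j\,p_j=2(j+\alpha)(j+\beta)\,p_{j-1},\qquad j\ge1 .
\end{equation}
For an admissible pair, $Z_j=r^{gj}p_j(t)$ is a homogeneous element of $A$ of degree $gj$. We let $\cZ^{\alpha,\beta}$ be the span of $Z_0,Z_1,\dots$

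Next we attach a polynomial to $\Omega$. Let $I$ be the ideal of elements of $A$ that vanish on $\partial\Omega\setminus N$, and let $\Omega^*$ be the interior of $\overline\Omega$. Note that $\partial\Omega^*\subset\partial\Omega$.

\begin{lem}\label{lem:P}
Suppose that $I\ne0$, and let $P$ be the greatest common divisor of the elements of $I$. Then $P=0$ on $\partial\Omega^*$. In particular, $P$ is not constant, and it divides no non-zero harmonic polynomial on $\RR^n$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:P}]
The ideal $I$ has generators $Pq_1,\dots,Pq_m$, where the $q_i$ have no common factor. As polynomials in two variables, the $q_i$ have finitely many common zeros. Hence $\partial\Omega\setminus\{P=0\}$ lies in a set $N'$ which is the union of $N$ and finitely many orbits.

Suppose that $a\in\partial\Omega^*$ and $P(a)\ne0$. Take a ball $B$ about $a$ on which $P\neq0$. Since $N'$ is a closed finite union of submanifolds of codimension at least two, $B\setminus N'$ is connected and dense in $B$. It misses $\partial\Omega$, so it lies either in $\Omega$ or outside $\overline\Omega$. In the first case $a\in\Omega^*$, and in the second $a\notin\overline\Omega$. Both are impossible. The last assertion follows from the maximum principle in $\Omega^*$.
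\end{proof}

We end this section with a four-dimensional computation that illustrates the proof. It is not used formally. Let $H$ be an axially symmetric harmonic polynomial on $\RR^4$, and let $z=X+iY$ be the coordinate in the meridian plane. As in \cite{Ka,KL}, the function $YH$ is harmonic in that plane. Thus
\[
(z-\bar z)H=p(z)-p(\bar z),\qquad p(z)=\sum_l a_lz^{m-l},\quad a_0\ne0 .
\]
On the meridian we replace $\bar z$ by the Schwarz function $S(z)$. Consider a branch at infinity on which $S(z)=\omega z(1+\sigma)$, with $\sigma=O(1/z)$. If $H$ agrees there with a polynomial of lower degree, then $\omega^m=1$, and so
\[
z^{-m}\big(p(z)-p(S(z))\big)=\sum_l a_lz^{-l}\big[1-\omega^{-l}(1+\sigma)^{m-l}\big].
\]
Each coefficient in the expansion of the bracket in powers of $1/z$ is a \emph{polynomial in $m$}. So if many terms cancel for infinitely many $m$, they also cancel for a small $m$, where the cancellation removes the poles at infinity altogether. In general dimension there is no such formula for $H$, and \eqref{eq:ODE} and \eqref{eq:lower} take its place.

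\section{Characterization of the ellipsoid}\label{sec:main}

The main step is purely algebraic.

\begin{lem}\label{lem:key}
Let $P\in A$ be non-constant and let $\cS$ be a set of admissible pairs. Assume that $P$ divides no non-zero element of $\cZ^{\alpha,\beta}$ for any $(\alpha,\beta)\in\cS$. Then there is a constant $C$ such that
\[
\deg H\le\deg f+C
\]
whenever $(\alpha,\beta)\in\cS$, $H\in\cZ^{\alpha,\beta}$, $f\in A$, and $P$ divides $H-f$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:key}]
For an integer $s\ge0$, let $E_s\subset\RR^3$ be the set of triples $(j,\alpha,\beta)$, with $(\alpha,\beta)\in\cS$, for which there exist
\begin{equation}\label{eq:Es}
H=Z_j+\sum_{l=1}^ja_lZ_{j-l}\quad\text{and}\quad f\in A
\quad\text{with}\quad P\mid H-f,\quad \deg f<g(j-s).
\end{equation}
Here $f\neq0$ by assumption, so $j>s$. The sets $E_s$ decrease. It suffices to show that some $E_s$ is empty, for then $C=gs$ will do. We may therefore suppose that $E_0\ne\emptyset$.

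\smallskip
\emph{The branches at infinity.} Let $d=\deg P$, and let $r^d\pi(t)$ be the leading form of $P$. For $(j,\alpha,\beta)\in E_0$, comparing leading forms in \eqref{eq:Es} shows that $r^d\pi(t)$ divides $Z_j$ in $A$. By \eqref{eq:hom} this gives
\[
p_j=\pi\tilde\pi,\qquad \deg\pi\le d/g,\qquad \deg\tilde\pi\le j-d/g .
\]
Since $\deg p_j=j$, both inequalities are equalities. So $e=d/g$ is an integer, and $\pi$ has $e$ simple zeros $\tau_1,\dots,\tau_e\in(-1,1)$. These depend only on $P$, and
\begin{equation}\label{eq:res}
p_j(\tau_i)=0,\quad p_j'(\tau_i)\neq0\qquad\text{for all }(j,\alpha,\beta)\in E_0\text{ and all }i .
\end{equation}
Moreover, $P$ is a non-zero constant times $F^e$, plus terms of lower degree in $F$.

Put $\eps=1/r$. The function $\eps^dP(1/\eps,t)$ is a polynomial in $(\eps,t)$ which equals $\pi(t)$ at $\eps=0$. By the implicit function theorem there are real-analytic functions $t_i(\eps)$ with $t_i(0)=\tau_i$ and $P(1/\eps,t_i(\eps))=0$. For $u\in A$ write
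\[
u|_i=u(1/\eps,t_i(\eps)),
\]
so that $u|_i=O(\eps^{-\deg u})$ as $\eps\to0$. We claim that
\begin{equation}\label{eq:Liou}
u|_i=O(\eps)\ \text{ for }i=1,\dots,e\quad\Longrightarrow\quad P\mid u .
\end{equation}
Indeed, division by $P$ with respect to $F$ leaves a remainder $\sum_{m<e}R_m(\rho)F^m$, and
\[
u|_i=\sum_{m=0}^{e-1}R_m(\eps^{-2})\,\eps^{-gm}\,t_i(\eps)^m .
\]
The Vandermonde matrix $(t_i(\eps)^m)$ is invertible at $\eps=0$. Hence $R_m(\eps^{-2})\eps^{-gm}=O(\eps)$, which forces $R_m=0$ for every $m$.

\smallskip
\emph{The degree as a parameter.} For arbitrary $\lambda=(\kappa,\alpha,\beta)\in\RR^3$, let $y_i(t;\lambda)$ be the solution of \eqref{eq:ODE} near $\tau_i$ with
\[
y_i(\tau_i;\lambda)=0,\qquad y_i'(\tau_i;\lambda)=1 .
\]
Define
\[
y_{i,0}=y_i,\qquad y_{i,l}=L_{\kappa-l+1}\cdots L_{\kappa-1}L_\kappa\,y_i\quad(l\ge1).
\]
Since $1-\tau_i^2\ne0$, the recursion given by \eqref{eq:ODE} shows that every Taylor coefficient of $y_i$ at $\tau_i$ is a polynomial in $\lambda$. The same is then true of $y_{i,l}$.

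For $s\ge0$, let $M_s(\lambda)$ be the matrix of the linear map that sends $(b_0,\dots,b_s)\in\RR^{s+1}$ to the coefficients of $\eps^0,\eps^1,\dots,\eps^{gs}$ in the $e$ series
\[
\sum_{l=0}^s b_l\,\eps^{gl}\,y_{i,l}\big(t_i(\eps);\lambda\big),\qquad i=1,\dots,e .
\]
The size of this matrix does not depend on $\lambda$, and its entries are polynomials in $\lambda$.

Now let $\lambda=(j,\alpha,\beta)\in E_0$. By \eqref{eq:res} and uniqueness for \eqref{eq:ODE}, we have $p_j=p_j'(\tau_i)\,y_i$. By \eqref{eq:lower}, for $0\le l\le j$,
\[
p_j'(\tau_i)\,y_{i,l}=c_l\,p_{j-l},\qquad c_l=\prod_{m=j-l+1}^{j}2(m+\alpha)(m+\beta)>0 .
\]
The constants $c_l$ do not depend on $i$. Therefore, for any real $b_0,\dots,b_j$, the polynomial $H=\sum_{l=0}^jb_lc_lZ_{j-l}$ satisfies
\begin{equation}\label{eq:main}
\eps^{gj}H|_i=p_j'(\tau_i)\sum_{l=0}^jb_l\,\eps^{gl}\,y_{i,l}\big(t_i(\eps);\lambda\big),\qquad i=1,\dots,e .
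\end{equation}

Suppose that $\lambda\in E_s$, and take $H$ and $f$ as in \eqref{eq:Es}. Then $b_0=1$, and $\eps^{gj}H|_i=\eps^{gj}f|_i=O(\eps^{gs+1})$. The terms of \eqref{eq:main} with $l>s$ are also $O(\eps^{gs+1})$. So the non-zero vector $(b_0,\dots,b_s)$ lies in the kernel of $M_s(\lambda)$. We have shown that
\begin{equation}\label{eq:minors}
\text{all minors of order $s+1$ of $M_s$ vanish on $E_s$.}
\end{equation}

\smallskip
\emph{Specialization.} Let $J_s\subset\RR[\kappa,\alpha,\beta]$ be the ideal of polynomials vanishing on $E_s$. These ideals increase with $s$. By Hilbert's basis theorem there is $s_0$ such that $J_s=J_{s_0}$ for all $s\ge s_0$.

Suppose that $E_{s_0}$ contains a point $\lambda_0=(j,\alpha,\beta)$. Then $j>s_0$, so $J_j=J_{s_0}$. By \eqref{eq:minors} with $s=j$, the minors of order $j+1$ of $M_j$ belong to $J_{s_0}$, and hence they vanish at $\lambda_0$. Thus $M_j(\lambda_0)$ has a non-zero null vector $(b_0,\dots,b_j)$. The polynomial
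\[
H=\sum_{l=0}^jb_lc_lZ_{j-l}
\]
is a non-zero element of $\cZ^{\alpha,\beta}$. Since $\lambda_0\in E_0$, formula \eqref{eq:main} applies and gives $\eps^{gj}H|_i=O(\eps^{gj+1})$ for all $i$. By \eqref{eq:Liou}, $P$ divides $H$, contrary to our assumption. So $E_{s_0}$ is empty.
\end{proof}

We can now prove Theorem \ref{thm:main}. Let $f\in A$. Its solution $H$ is $G$-invariant by uniqueness. Hence $H\in\cZ^{\alpha_0,\beta_0}$ by (b), and $H-f\in I$. The choice $f=\rho$ shows that $I\neq0$. Let $P$ be as in Lemma \ref{lem:P}, and put $d=\deg P$. By that lemma, Lemma \ref{lem:key} applies with $\cS=\{(\alpha_0,\beta_0)\}$. So every $f\in A$ of degree at most $m$ is congruent modulo $P$ to an element of $\cZ^{\alpha_0,\beta_0}$ of degree at most $m+C$.

Let $A_i$ be the homogeneous part of $A$ of degree $i$. The elements of degree at most $m$ span a subspace of $A/(P)$ of dimension $\sum_{i=m-d+1}^m\dim A_i$. It follows that
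\begin{equation}\label{eq:count}
\sum_{i=m-d+1}^m\dim A_i\le\frac{m+C}{g}+1 .
\end{equation}
If $g$ is odd, then $\dim A_i=i/(2g)+O(1)$. If $g$ is even, then $d$ is even, $A_i=0$ for odd $i$, and $\dim A_i=i/g+O(1)$ for even $i$. In both cases the left side of \eqref{eq:count} equals $dm/(2g)+O(1)$. Letting $m\to\infty$, we obtain $d\le2$.

It remains to identify $\Omega$. Let $W$ be a component of $\{P\ne0\}$ that meets $\Omega^*$. Since $P=0$ on $\partial\Omega^*$, we have $W\subset\Omega^*$, so $W$ is bounded. Let $a$ be a point where $|P|$ attains its maximum over $W$. Then $P(x)=P(a)+Q(x-a)$ for a quadratic form $Q$. Every ray from $a$ meets a zero of $P$, so $Q$ is definite, with sign opposite to that of $P(a)$. Hence $W$ is an ellipsoid and $\partial W=\{P=0\}$. The exterior of $W$ is an unbounded component of $\{P\neq0\}$, so it does not meet $\Omega^*$. Thus $\Omega^*=W$.

Finally, consider the datum $P$. Its solution vanishes on $\partial W\subset\partial\Omega$, so it is zero. Therefore $P=0$ on all of $\partial\Omega$, and $\partial\Omega$ does not meet $W$. Since $\Omega\subset W$ is non-empty and $W$ is connected, $\Omega=W$. This proves Theorem \ref{thm:main}.

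\section{The relation between $\deg f$ and $\deg H$}\label{sec:degree}

Here $\Omega$ is a solid of revolution, and we prove Theorem \ref{thm:degree}. Non-symmetric data lead to axially symmetric problems in all the dimensions $n,n+2,n+4,\dots$ at once. This is why Lemma \ref{lem:key} allows $(\alpha,\beta)$ to vary.

Write $x=(x_1,x')$ and $Y=|x'|$, so that $A=\RR[x_1,Y^2]$. Fix a basis $\{h_\mu\}$ of the harmonic polynomials in $x'$, with $h_\mu$ homogeneous of degree $\ell_\mu$. Every polynomial on $\RR^n$ has a unique finite expansion
\[
f=\sum_\mu h_\mu f_\mu,\qquad f_\mu\in A,\qquad\text{and}\qquad \deg f=\max_\mu\,(\ell_\mu+\deg f_\mu).
\]
For $U\in A$ we have
\[
\Delta(h_\mu U)=h_\mu\Big(U_{x_1x_1}+U_{YY}+\frac{n-2+2\ell_\mu}{Y}\,U_Y\Big).
\]
The expression in parentheses lies in $A$, and it is the axially symmetric Laplacian in dimension $n+2\ell_\mu$. By (b) in that dimension, a polynomial $H$ is harmonic if and only if
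\[
H_\mu\in\cZ^{\alpha_\mu,\alpha_\mu}\ \text{ for all }\mu,\qquad\text{where }\alpha_\mu=\ell_\mu+\tfrac{n-3}{2}.
\]

Let $f$ and $H$ satisfy \eqref{eq:DP}. The orbit of a boundary point off the axis is a sphere contained in $\partial\Omega$, and the $h_\mu$ are linearly independent on it. Hence $H_\mu-f_\mu\in I$ for every $\mu$. If $I=0$, then $H=f$ and we may take $C=0$.

Otherwise let $P$ be as in Lemma \ref{lem:P}. If $P$ divides some $U\in\cZ^{\alpha_\mu,\alpha_\mu}$, then $h_\mu U$ is a harmonic polynomial on $\RR^n$ divisible by $P$, so $U=0$. Thus Lemma \ref{lem:key} applies to the set $\cS$ of all pairs $(\alpha_\mu,\alpha_\mu)$. It gives one constant $C$ with $\deg H_\mu\le\deg f_\mu+C$ for every $\mu$. Adding $\ell_\mu$ and taking the maximum proves Theorem \ref{thm:degree}.

\begin{rem}
Modulo $P$, the polynomials of degree at most $m$ span a space of dimension $\sim d\,m^{n-1}/(n-1)!$, where $d=\deg P$. The harmonic polynomials of degree at most $m+C$ span a space of dimension $\sim2\,m^{n-1}/(n-1)!$. So, modulo $P$, the solvable data make up asymptotically at most the fraction $2/d$ of all data.
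\end{rem}

\section{Examples}\label{sec:ex}

Let $Z_k$ be the axially symmetric harmonic polynomial of degree $k\ge3$ on $\RR^n$. For small $\delta>0$, let $\Omega_\delta$ be the component containing the origin of
\[
\{x:\ 1-|x|^2+\delta Z_k(x)>0\}.
\]
It is a smooth convex solid of revolution close to the unit ball. The datum $|x|^2$ is solvable, with solution $1+\delta Z_k$. Consequently $\Omega_\delta$ is not an ellipsoid, and $C(\Omega_\delta)\ge k-2$. So the constant in Theorem \ref{thm:degree} cannot be chosen independently of the domain. The leading form $Z_k$ has no non-constant non-negative factor, so the criterion of \cite{Re} does not apply to $\Omega_\delta$. Theorem \ref{thm:main} shows that some other axially symmetric datum is not solvable.

In $\RR^4$, with $x_1=r\cos\theta$, the polynomial $Z_j$ is a multiple of $r^j\sin((j+1)\theta)/\sin\theta$. Hence $Z_k$ divides $Z_j$ whenever $k+1$ divides $j+1$. For $\Omega_\delta$, leading forms therefore cancel in infinitely many degrees, and Lemma \ref{lem:key} cannot be proved from leading forms alone. The choice $P=Z_k$, $H=Z_j+1$, $f=1$ also shows that the hypothesis of that lemma cannot be dropped.

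In $\RR^3$, cancellation of leading forms in several degrees requires common zeros of Legendre polynomials, which are the subject of a conjecture of Stieltjes. The proof above needs no information about them.

\section{Appendix}

We verify (a) and (b) for a general group $G$ as in Theorem \ref{thm:main}. A largest orbit in the unit sphere is a compact connected hypersurface with constant principal curvatures. Its parallel hypersurfaces and its two focal submanifolds are the remaining orbits in the sphere.

By M\"unzner's theorem (\cite{Mu}; see also \cite[Ch.~3]{CR}), there are positive integers $g,m_1,m_2$ with
\[
g(m_1+m_2)=2(n-2),\qquad m_1=m_2\ \text{ if $g$ is odd},
\]
and a homogeneous polynomial $F$ of degree $g$ with
\[
|\nabla F|^2=g^2r^{2g-2},\qquad \Delta F=\tfrac12g^2(m_2-m_1)\,r^{g-2},
\]
such that the following holds. The polynomial $F$ maps the sphere onto $[-1,1]$, and its level sets there are the orbits just described. The level sets $F=\pm1$ are submanifolds of the sphere of codimensions $m_1+1$ and $m_2+1$. This gives (a).

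Put $\alpha_0=(m_1-1)/2$ and $\beta_0=(m_2-1)/2$. On the sphere, $t=F$ satisfies
\[
|\nabla_St|^2=g^2(1-t^2),\qquad \Delta_St=\tfrac12g^2(m_2-m_1)-g(g+n-2)\,t .
\]
Hence, for a smooth function $y$ of one variable,
\[
\Delta_S\,y(t)=g^2\Big[(1-t^2)y''+\big(\beta_0-\alpha_0-(\alpha_0+\beta_0+2)t\big)y'\Big].
\]
By \eqref{eq:ODE}, $p_j(t)$ is an eigenfunction of $-\Delta_S$ with eigenvalue
\[
g^2j(j+\alpha_0+\beta_0+1)=gj(gj+n-2).
\]
So $Z_j$ is harmonic.

Conversely, take a homogeneous $G$-invariant harmonic polynomial of degree $k$. On the sphere it is a continuous function of $t$, and it is orthogonal to every $p_j(t)$ with $gj\ne k$. The $p_j$ span a dense subspace of $C[-1,1]$. So the polynomial is a multiple of $Z_{k/g}$ if $g$ divides $k$, and it is zero otherwise. This gives (b).

\end{document}
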